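\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A Coupon-Collector Lower Bound for \\ Universal 1-Bit Compressive Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{universal support recovery} for 1-bit compressive sensing, one matrix $A$ must reveal the support of every signal $x$ in a given class through $\sign(Ax)$. Bansal, Bhattacharyya, Chaturvedi and Scarlett proved that an i.i.d.~Gaussian matrix needs $\tilde{\Omega}(Rk^{3/2})$ rows to do this for $k$-sparse signals in $\RR^n$ with dynamic range $R$. Their proof is a delicate second moment computation.

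We give a proof of about one page that uses only a greedy packing, the maximum of the Gaussian density, and Markov's inequality. It shows that $\Omega\big(\min\{Rk^{3/2}\log\frac nk,\,R^4k^2\}\big)$ rows are needed for all $k\ge2$, $n\ge32k$ and $R\ge1$. This implies their theorem in full, removes its restrictions on $R$, and matches the known upper bound up to a constant factor when $\log^2 n\le k\le n^{1-\Omega(1)}$ and $R\le n$.
\end{abstract}

\section{Introduction}

In 1-bit compressive sensing (CS) \cite{Bou08}, an unknown signal $x\in\RR^n$ is observed only through
\[
b=\sign(Ax)\in\{-1,1\}^m .
\]
Here $A\in\RR^{m\times n}$ is known, signs are taken coordinate by coordinate, and $\sign(0)=1$. We study the \emph{universal} support recovery problem, in which $b$ must determine $\supp(x)$ for all signals in a class at once.

For the class of all $k$-sparse signals, the number of measurements required is quadratic in $k$, up to logarithmic factors \cite{Ach17}. Fewer suffice when the nonzero entries have comparable sizes. For $R\ge1$, the $k$-sparse signals of \emph{dynamic range} at most $R$ form the class
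\[
\Xc_k(R)=\big\{x\in\RR^n:\ \|x\|_0\le k,\ \ |x_i|\le R|x_j|\text{ for all }i,j\in\supp(x)\big\}.
\]
Bansal, Bhattacharyya, Chaturvedi and Scarlett \cite{Ban22} deduced from \cite{Jac13} that $O(Rk^{3/2}\log n)$ Gaussian measurements suffice for this class. Their main theorem states that, under growth conditions on $k$ and $R$, the number of Gaussian measurements must be at least of order
\[
R\Big(\frac{k}{\log k}\Big)^{3/2}\min\{R^2,\log^2k\}.
\]
The purpose of this paper is to give a simpler proof of that theorem. The proof also yields a stronger bound.

\subsection{Technical Overview}

We use the success criterion of \cite{Ban22}.

\begin{definition}
A matrix $A\in\RR^{m\times n}$ is \emph{valid} for $\Xc_k(R)$ if $\sign(Ax)\ne\sign(Ay)$ whenever $x,y\in\Xc_k(R)$ have different supports.
\end{definition}

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
If an i.i.d.~Gaussian matrix with $m$ rows is valid for $\Xc_k(R)$ with constant probability, then $m=\Omega\big(\min\{Rk^{3/2}\log\frac nk,\,R^4k^2\}\big)$.
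\end{theorem}

As in \cite{Ban22}, each set $S$ of size $k-1$ gives a pair of signals that a single row separates with probability of order $p\asymp1/(R\sqrt k)$. One has to show that some pair is separated by none of the $m$ rows.

The proof in \cite{Ban22} applies de Caen's inequality to these events. It must therefore compare probabilities raised to the power $m$, which requires two-sided Gaussian estimates whose leading terms cancel. The resulting sum is split into three ranges according to the overlap of two sets, and each range has its own analysis.

We instead reveal the rows one at a time and follow the number of pairs not yet separated. We start with $N=e^{\Omega(k\log(n/k))}$ sets having small pairwise overlaps. On average, a row removes at most a fraction $p$ of the remaining pairs. As in the coupon collector's problem, it then takes about $(\log N)/p\asymp Rk^{3/2}\log\frac nk$ rows to remove them all, unless some row removes most of the remaining pairs at once.

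To exclude such a row, it is enough to know that four given pairs are all separated by one row with probability $O(p^4)$. This holds because each of the four sets has many coordinates to itself. Such a row is therefore unlikely to appear until $m$ is of order $p^{-4}\asymp R^4k^2$. The whole argument uses only upper bounds on the probabilities of events involving one row, and the constants in those bounds do not matter.

\subsection{Other Related Work}

The closest work is \cite{Ban22}, and we know of no other proof of its theorem. We take two ideas from it: the hard pairs of signals, and conditioning on shared coordinates before applying a small-ball bound, which is done there for two sets. Our packing is the greedy construction of Gilbert \cite{Gil52}. That small overlaps leave each set with private elements is the observation behind superimposed codes \cite{Kau64} and robust union-free families \cite{Ach17}.

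Adding random constraints one at a time, and showing that one constraint rarely destroys most of the remaining solutions, is a familiar strategy in work on the Ising perceptron \cite{Tal99,Xu21,Nak23}. Covering a finite set by random subsets is studied in general in \cite{Ald91,Fal16}. The ``lottery'' example of \cite{Fal16} shows how rare large subsets can speed up covering. Our Theorem~\ref{thm:cover} is an elementary bound in this spirit, and we prove it from scratch.

Further upper bounds for binary signals and for bounded dynamic range appear in \cite{Flo19,Mat22}. Chen, Mazumdar and Yuan \cite{Che26} give a short lower bound proof for approximately sparse signals by perturbing a signal within the kernel of a submatrix. That argument needs a continuum of signal directions, whereas $\Xc_k(1)$ has finitely many. For binary signals and \emph{arbitrary} matrices, a gap of order $\sqrt k$ remains between the known bounds; see Chung, Matsumoto and Mazumdar \cite{Chu26}. Like \cite{Ban22}, we treat only i.i.d.~matrices.

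\section{Preliminaries}

Logarithms are natural. We write $e_j$ for the $j$th standard basis vector and $\mathbf 1_S$ for the indicator vector of a set $S$. For $a\in\RR^n$, we set $a(S)=\sum_{j\in S}a_j$.

\subsection{A Packing Bound}

\begin{lemma}\label{lem:pack}
Let $k\ge2$ and $n\ge32k$. There is a family $\Fc$ of $(k-1)$-subsets of $[n-2]$, any two of which share fewer than $(k-1)/4$ elements, such that $\log|\Fc|\ge\frac k{40}\log\frac nk$.
\end{lemma}

\begin{proof}
Put $s=k-1$, and let $\Fc$ be a maximal family with the intersection property. A uniformly random $s$-subset $T$ of $[n-2]$ contains $t$ given elements with probability at most $(\frac{s}{n-2})^t\le(\frac kn)^t$. Hence, for each $S\in\Fc$, a union bound over the subsets of $S$ gives
\[
\Pr\big[|T\cap S|\ge s/4\big]\le2^s(k/n)^{s/4}=(16k/n)^{s/4}.
\]
By maximality, every $T$ satisfies $|T\cap S|\ge s/4$ for some $S\in\Fc$. Thus $\log|\Fc|\ge\frac s4\log\frac n{16k}$. Finally, $s\ge k/2$, and $\log\frac n{16k}\ge\frac15\log\frac nk$ because $n/k\ge32$.
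\end{proof}

\subsection{The Known Upper Bound}\label{sec:upper}

This subsection is used only for comparison. By \cite[Thm.~2]{Jac13}, for $\delta,\eta\in(0,1)$, a Gaussian matrix with $O\big(\frac1\delta(k\log\frac n\delta+\log\frac1\eta)\big)$ rows has the following property with probability at least $1-\eta$: any two $k$-sparse unit vectors with the same measurements are within distance $\delta$. Unit vectors in $\Xc_k(R)$ with different supports are at distance at least $1/(R\sqrt k)$. So, as observed in \cite{Ban22}, $O(Rk^{3/2}\log n)$ rows give a valid matrix with constant probability when $R\le n$.

\section{Lower Bound for Gaussian Measurements}

\begin{theorem}\label{thm:main}
Let $k\ge2$, $n\ge32k$ and $R\ge1$. If $A\in\RR^{m\times n}$ has i.i.d.~$N(0,1)$ entries, then
\begin{equation}\label{eq:main}
\Pr\big[A\text{ is valid for }\Xc_k(R)\big]\le\frac{2000\,m}{\min\{Rk^{3/2}\log\frac nk,\ R^4k^2\}}.
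\end{equation}
\end{theorem}

The main theorem of \cite{Ban22} is a special case. Its statement presupposes $k\ge2$, since it divides by $\log k$.

\begin{corollary}[{\cite[Thm.~2]{Ban22}}]\label{cor:ban}
There is an absolute constant $c>0$ with the following property. Let $\epsilon\in(0,\frac23)$, $2\le k\le n^{2/3-\epsilon}$ and $1\le R\le\min\{n^{\epsilon/2},k^{1/2-\epsilon}\}$. If
\[
m<cR\Big(\frac k{\log k}\Big)^{3/2}\min\{R^2,\log^2k\},
\]
then an $m\times n$ matrix with i.i.d.~$N(0,1)$ entries fails to be valid for $\Xc_k(R)$ with probability at least $1/3$.
\end{corollary}

\begin{proof}
Take $c=10^{-7}$. The hypothesis gives $m<cRk^{3/2}\sqrt{\log k}$. If $k\ge1024$, then $n/k\ge\sqrt k\ge32$, and both $\log\frac nk$ and $R^3\sqrt k$ are at least $\sqrt{\log k}$. So the right-hand side of \eqref{eq:main} is at most $2000c<2/3$. If $k<1024$, then $R\le\sqrt k$ gives $m<ck^2\sqrt{\log k}<1$, and a matrix with no rows is not valid.
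\end{proof}

We note some further features of Theorem~\ref{thm:main}:
\begin{itemize}
\item It places no upper bound on $R$. The question of relaxing the condition $R\le n^{\epsilon/2}$ was raised in \cite{Ban22}.
\item If $k\ge\log^2n$, the minimum in \eqref{eq:main} equals its first term. If also $k\le n^{1-\Omega(1)}$ and $R\le n$, then together with Section~\ref{sec:upper} it shows that the number of Gaussian measurements required is $\Theta(Rk^{3/2}\log n)$.
\item The proof uses only nonnegative signals with exactly $k$ nonzero entries. For $R=1$, it therefore applies to binary signals.
\item The informal statement \cite[Thm.~1]{Ban22} has an additional term $k\log\frac nk$. This is the usual counting bound $2^m\ge\binom nk$, which holds for every valid matrix.
\end{itemize}

\subsection{Reduction to Covering}\label{sec:reduction}

Fix a family $\Fc$ as in Lemma~\ref{lem:pack}. For $S\in\Fc$, the signals
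\[
x_S=R\,\mathbf 1_S+e_{n-1}\qquad\text{and}\qquad y_S=R\,\mathbf 1_S+e_n
\]
lie in $\Xc_k(R)$ and have different supports. For a row $a\in\RR^n$, let
\[
D(a)=\{S\in\Fc:\ \sign(a\cdot x_S)\ne\sign(a\cdot y_S)\}.
\]
If $A$ is valid, then the sets $D(a)$, taken over the rows $a$ of $A$, cover $\Fc$. Since $a\cdot x_S=Ra(S)+a_{n-1}$ and $a\cdot y_S=Ra(S)+a_n$, we have
\begin{equation}\label{eq:interval}
S\in D(a)\iff a(S)\in I,\qquad\text{where } I=\Big[-\frac{\max\{a_{n-1},a_n\}}R,\ -\frac{\min\{a_{n-1},a_n\}}R\Big).
\end{equation}

\begin{lemma}\label{lem:row}
Let $a\in\RR^n$ have i.i.d.~$N(0,1)$ entries. A given member of $\Fc$ lies in $D(a)$ with probability at most $2/(R\sqrt k)$. Four given distinct members all lie in $D(a)$ with probability at most $48/(R^4k^2)$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_r\in\Fc$ be distinct, with $r\in\{1,4\}$. Call a coordinate \emph{private} if it belongs to exactly one of these sets. Each set has at least $(k-1)-\frac34(k-1)\ge k/8$ private coordinates.

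Condition on all entries of $a$ at non-private coordinates, including $a_{n-1}$ and $a_n$. This fixes $I$, whose length is $\sqrt2\,|Z|/R$ with $Z=(a_{n-1}-a_n)/\sqrt2$. The sums $a(S_1),\dots,a(S_r)$ are now independent Gaussians, each with variance at least $k/8$ and hence density at most $2/\sqrt{\pi k}\le\sqrt{2/k}$. So they all fall in $I$ with conditional probability at most
\[
\Big(\frac{2|Z|}{R\sqrt k}\Big)^r.
\]
Now average over the conditioning. Since $Z\sim N(0,1)$, we have $\EE|Z|\le1$ and $\EE Z^4=3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The remaining ingredient is the following bound, which is proved in Section~\ref{sec:cover}.

\begin{theorem}\label{thm:cover}
Let $D_1,\dots,D_m$ be independent random subsets of a set $\Fc$ of size $N\ge2$. Suppose that each $D_i$ contains any given element with probability at most $p$, and contains any four given distinct elements with probability at most $q$. Then
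\[
\Pr[D_1\cup\dots\cup D_m=\Fc]\le\frac{12\,mp}{\log N}+16\,mq.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cover} to the sets $D(a)$ given by the $m$ independent rows of $A$. By Lemmas~\ref{lem:pack} and~\ref{lem:row},
\[
\Pr[A\text{ is valid}]\le\frac{960\,m}{Rk^{3/2}\log\frac nk}+\frac{768\,m}{R^4k^2},
\]
which implies \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover} (Lower Bound for Covering)}\label{sec:cover}

Let $u_i$ be the number of elements outside $D_1\cup\dots\cup D_i$, so that $u_0=N$. Define
\[
d_i=u_{i-1}-u_i\qquad\text{and}\qquad f_i=\frac{d_i}{u_{i-1}+6}.
\]
Thus $f_i$ is essentially the fraction of the remaining elements covered at step $i$. The offset $6$ saves us from treating the last few elements separately.

\emph{One step.} Condition on $D_1,\dots,D_{i-1}$. Summing the hypotheses over the uncovered elements, and over ordered quadruples of distinct uncovered elements, gives the conditional bounds
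\[
\EE[d_i]\le p\,u_{i-1}\qquad\text{and}\qquad\EE\big[d_i(d_i-1)(d_i-2)(d_i-3)\big]\le q\,u_{i-1}^4.
\]
If $f_i>\frac12$, then $d_i-3>u_{i-1}/2$, so the nonnegative product in the second expectation exceeds $u_{i-1}^4/16$. By Markov's inequality, this has probability at most $16q$. (If $u_{i-1}=0$, then simply $f_i=0$.) Removing the conditioning, we obtain
\begin{equation}\label{eq:step}
\EE[f_i]\le p\qquad\text{and}\qquad\Pr\big[f_i>\tfrac12\big]\le16q.
\end{equation}

\emph{All steps.} By \eqref{eq:step}, the probability that some $f_i$ exceeds $\frac12$ is at most $16mq$. Suppose that none does, and that $u_m=0$. Since $\frac1{1-f}\le e^{2f}$ for $f\in[0,\frac12]$,
\[
N^{1/6}\le1+\frac N6=\prod_{i=1}^m\frac{u_{i-1}+6}{u_i+6}=\prod_{i=1}^m\frac1{1-f_i}\le\exp\Big(2\sum_{i=1}^mf_i\Big).
\]
Hence $\sum_if_i\ge\frac1{12}\log N$. By \eqref{eq:step} and Markov's inequality, this event has probability at most $12mp/\log N$. Adding the two probabilities proves the theorem. \hfill$\square$

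\section{Extension to Rademacher Measurements}

The Gaussian distribution entered only through Lemma~\ref{lem:row}. Replacing that lemma gives a bound for random $\pm1$ matrices, which improves the $\Omega(k^{3/2})$ bound of \cite[Thm.~4]{Ban22} by a logarithmic factor.

\begin{theorem}
Let $k\ge2$ and $n\ge32k$. If $A$ is uniformly distributed on $\{\pm1\}^{m\times n}$, then
\[
\Pr\big[A\text{ is valid for }\Xc_k(1)\big]\le\frac{2500\,m}{\min\{k^{3/2}\log\frac nk,\ k^2\}}.
\]
\end{theorem}

\begin{proof}
Use the reduction of Section~\ref{sec:reduction} with $R=1$. The interval $I$ in \eqref{eq:interval} is now either empty or $[-1,1)$. Condition on the non-private entries as in the proof of Lemma~\ref{lem:row}. The sums $a(S_1),\dots,a(S_r)$ become independent, and each is a constant plus a sum of $\ell\ge k/8$ independent signs. By parity, at most one of its possible values lies in $I$. That value has probability at most
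\[
2^{-\ell}\binom{\ell}{\lfloor\ell/2\rfloor}\le\ell^{-1/2}\le\sqrt{8/k}.
\]
So Theorem~\ref{thm:cover} applies with $p=3/\sqrt k$ and $q=64/k^2$. Together with Lemma~\ref{lem:pack}, it gives
\[
\Pr[A\text{ is valid}]\le\frac{1440\,m}{k^{3/2}\log\frac nk}+\frac{1024\,m}{k^2}.\qedhere
\]
\end{proof}

\end{document}
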